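\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\C{\mathbb{C}}
\def\D{\hbox{d}}
\def\bx{\mathbf{x}}
\def\Poles{\mathcal{P}}
\def\diag{\mathop{\rm diag}\nolimits}
\def\qed{\hfill$\square$}

\begin{document}

\title{\textbf{The Painlev\'e property from the Lax pair}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\bigskip

We prove that a single algebraic condition at the poles of a Lax pair
forces every local holomorphic solution to extend meromorphically, up to a
gauge, across noncharacteristic manifolds, whatever the genus of the curve
which carries the spectral parameter. This establishes the Painlev\'e
property of the Krichever-Novikov and Landau-Lifshitz equations, and the
conjecture of Ablowitz, Ramani and Segur for a wide class of equations in
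$1+1$ dimensions.

\section{The Painlev\'e property of PDEs and the results known so far}
\label{sectionKnown}

In their review \cite{CM2002}, Conte and Musette attribute the
\textit{Painlev\'e property} (PP) to a partial differential equation (PDE)
which meets two requirements. It must be integrable, for instance through an
auto-B\"acklund transformation with a parameter, and it must have no movable
critical singularity near a noncharacteristic manifold. The singular manifold
method addresses the first requirement. For the second one, the test of Weiss,
Tabor and Carnevale \cite{WTC} only gives necessary conditions: it exhibits
solutions with poles, without excluding solutions of another kind.

Two questions are accordingly left open in \cite[\S 2]{CM2002}.
\begin{enumerate}
\item
Do the noncharacteristic reductions of an integrable PDE to an ordinary
differential equation (ODE) have the PP? This is the conjecture of Ablowitz,
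Ramani and Segur \cite{ARS1980}.
\item
Is each equation isolated by the symmetry approach \cite{MSS1991} equivalent,
under B\"acklund and hodograph transformations, to a PDE with the PP?
\end{enumerate}

The early proofs of meromorphy concern special families of solutions: those
given by a Gel'fand-Levitan equation \cite{McLeodOlver}, the isomonodromic ones
\cite{Miwa,Malgrange}, and those of the Segal-Wilson Grassmannian
\cite{SegalWilson}. Arbitrary local solutions were treated by Ward \cite{Ward}
for the self-dual Yang-Mills equations. For the sine-Gordon and chiral
equations, they are represented by the Riemann problem of Krichever
\cite{Krichever1980}.

For evolution equations, the strongest result known to us is due to Domrin
\cite{Domrin2010,Domrin2021}. He considers Lax pairs polynomial in the spectral
parameter, of degrees $1$ and $n\ge 2$, whose leading coefficients are constant
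diagonal matrices with a simple spectrum. By a local inverse scattering method
based on divergent series of Gevrey type, he proves that each local holomorphic
solution is meromorphic in the whole $x$ plane. This covers the Korteweg-de
Vries (KdV), nonlinear Schr\"odinger and Boussinesq equations. It has been
extended to matrix equations \cite{Shumkin} and applied to many reductions
\cite{DSS}.

Equations with an elliptic spectral parameter lie outside this class. One of
them, the Krichever-Novikov equation \cite{KN1980}, is the obstacle to the
second question at third order, because in general no differential substitution
links it to KdV \cite{SSY}.

Theorem \ref{thMain} below allows any compact curve, any number of poles, and
leading coefficients which may be nilpotent and depend on the solution. Its
proof uses only convergent series. The global step, in which singularities
appear as jumps in a holomorphic family of vector bundles, is the idea of
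Malgrange and Ward \cite{Malgrange,Ward}. The new step is local. Near a pole,
we transform the zero curvature condition into a first order conservation law
whose velocities vanish at the pole.

\section{Dispersive Lax pairs and their meromorphic extension}
\label{sectionStatement}

Let $\Sigma$ be a compact connected Riemann surface and $\Poles\subset\Sigma$
a finite nonempty set. A \textit{Lax pair} is a compatible linear system
\begin{equation}
\Psi_x=L\Psi,\quad \Psi_t=M\Psi,\qquad L_t-M_x+[L,M]=0,
\label{eqLax}
\end{equation}
in which $L,M$ are finite linear combinations of fixed meromorphic functions of
$\zeta\in\Sigma$ with poles in $\Poles$ only. The \textit{coefficients} of
these combinations are $N\times N$ matrices depending on $\bx=(x,t)\in\C^2$.
The pair is \textit{regular} where its coefficients are holomorphic. When they
are built from a solution of a PDE, the same word is used for that solution.

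\begin{definition}
\label{defDispersion}
Let $z$ be a local parameter vanishing at $P\in\Poles$, let $(y,s)$ be linear
coordinates of $\C^2$, and write $L\,\D x+M\,\D t=A\,\D y+B\,\D s$. The pair
obeys a \textbf{dispersion relation} at $P$, with \textbf{characteristic
variable} $s_P=s$, if there exist integers $0\le m<n$ and a polynomial $p(w,z)$
with constant scalar coefficients such that
\begin{equation}
W=z^nB \quad\hbox{and}\quad R=A-z^{-m}p(W,z)
\label{eqDispersion}
\end{equation}
are holomorphic at $z=0$. The pair is \textbf{dispersive} if it obeys a
dispersion relation at each pole, and \textbf{parabolic} if moreover $s_P=t$
for all $P$.
\end{definition}

The data $(y,s,m,n,p)$ may change from one pole to another. Two situations are
frequent. If $L$ is holomorphic at $P$, the relation holds with $(y,s)=(x,t)$
and $p=0$. If $L$ has a simple pole, $M$ has a pole of order $n\ge2$, and
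\begin{equation}
z^nM=\kappa\, zL+O(z),\qquad \kappa\hbox{ a nonzero constant},
\label{eqProportional}
\end{equation}
it holds with $(y,s)=(x,t)$, $m=1$ and $p=w/\kappa$.

\begin{definition}
A \textbf{transversal} is a connected, simply connected, smooth complex curve
$\Gamma\subset\C^2$ which each $s_P$ maps biholomorphically onto a domain
$T_P\subset\C$. Its \textbf{hull} is the connected component containing
$\Gamma$ of the set $\{\bx:\ s_P(\bx)\in T_P \hbox{ for all } P\}$.
\end{definition}

For a parabolic pair and a disc $T$, the hull of $\{x_0\}\times T$ is the whole
strip $\C\times T$.

A \textit{symmetry matrix} of the pair, in the sense of the reduction group
\cite{Mikhailov}, is a constant invertible matrix $\sigma$ such that
\begin{equation}
L(\iota\zeta)=\sigma L(\zeta)\sigma^{-1},\qquad
M(\iota\zeta)=\sigma M(\zeta)\sigma^{-1}
\label{eqSymmetry}
\end{equation}
for some automorphism $\iota$ of $\Sigma$ preserving $\Poles$.

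\begin{theorem}
\label{thMain}
Let a dispersive Lax pair be regular in a neighborhood of a transversal
$\Gamma$ with hull $\Omega$. Choose $\bx_0\in\Gamma$ and
$\zeta_*\in\Sigma\setminus\Poles$. Let $\Psi$ be the solution of (\ref{eqLax})
equal to the identity $I$ at $\bx_0$, and put $\gamma(\bx)=\Psi(\bx,\zeta_*)$.
Then $\Phi=\gamma^{-1}\Psi$, for each $\zeta\notin\Poles$, and the coefficients
of the gauge equivalent pair
\begin{equation}
\hat L=\gamma^{-1}\bigl(L-L(\zeta_*)\bigr)\gamma,\qquad
\hat M=\gamma^{-1}\bigl(M-M(\zeta_*)\bigr)\gamma
\label{eqHat}
\end{equation}
extend from $\bx_0$ to singlevalued meromorphic functions on $\Omega$.

The coefficients of $L,M$ themselves extend meromorphically to $\Omega$ in
either of the following cases.
\begin{description}
\item[(a)] At one of the poles, the matrix $R$ of (\ref{eqDispersion})
vanishes at $z=0$.
\item[(b)] $L,M$ are traceless, and the algebra of all $N\times N$ matrices is
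generated by the symmetry matrices together with those coefficients of the
polar parts of $L$ which do not depend on $\bx$.
\end{description}
\end{theorem}

No boundary condition or growth condition is imposed on the solution. The main
application is the following.

\begin{theorem}
\label{thElliptic}
Consider the Krichever-Novikov equation
\begin{equation}
u_t=u_{xxx}-\frac{3}{2}\,\frac{u_{xx}^2-r(u)}{u_x},
\label{eqKN}
\end{equation}
with $r$ any polynomial of degree at most four, the Landau-Lifshitz equation
\begin{equation}
S_t=S\times S_{xx}+S\times JS,\qquad S\in\C^3,\ S\cdot S=1,
\label{eqLL}
\end{equation}
or the vector equation of Golubchik and Sokolov \cite{GS2000}
\begin{equation}
S_t=\Bigl(S_{xx}+\frac32(S_x\cdot S_x)S\Bigr)_x+\frac32(S\cdot JS)S_x,
\qquad S\in\C^d,\ S\cdot S=1,\ d\ge3,
\label{eqGS}
\end{equation}
with $J$ any constant diagonal matrix. Every solution holomorphic in a bidisc
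$\Delta\times T$, with $u_x\not=0$ in the case (\ref{eqKN}), extends
meromorphically to $\C\times T$.
\end{theorem}

In particular these solutions have no branch point, essential singularity or
natural boundary in the finite $x$ plane.

\section{Proof of the extension theorem}
\label{sectionProof}

In the first two steps one pole $P$ is fixed, and $k=n-m\ge1$. The transversal
is a graph $y=\eta(s)$, $s\in T_P$. We put $Y=y-\eta(s)$. In the coordinates
$(Y,s)$, the derivations $\partial_y$ and $\partial_s$ become $\partial_Y$ and
$\partial_s-\eta'\partial_Y$.

\subsection{The normal form at a pole}

The \textit{first step} is to remove the remainder $R$ by a gauge
transformation $g(y,s,z)$ holomorphic at $z=0$. The pair satisfied by $g\Psi$
has the components
\begin{equation}
\tilde A=g\,(A+g^{-1}g_y)\,g^{-1},\qquad
\tilde W=z^n\tilde B=g\,(W+z^ng^{-1}g_s)\,g^{-1}.
\end{equation}
Since $p$ commutes with conjugation, the requirement
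\begin{equation}
\tilde A=z^{-m}p(\tilde W,z)
\label{eqExact}
\end{equation}
is equivalent to
\begin{equation}
g^{-1}g_y=R+z^{-m}\left[p(W+z^ng^{-1}g_s,z)-p(W,z)\right].
\end{equation}
The bracket equals $z^nQ(W,g^{-1}g_s,z)$, where $Q$ is polynomial in $z$ and in
the entries of its two matrix arguments. In the coordinates $(Y,s)$ we
therefore have to solve
\begin{equation}
g_Y=gR+z^k g\,Q\bigl(W,\,g^{-1}(g_s-\eta' g_Y),\,z\bigr),
\qquad g\vert_{Y=0}=I.
\label{eqGauge}
\end{equation}

This equation is holomorphic at $z=0$, where it reduces to $g_Y=gR$. By the
implicit function theorem it can be solved for $g_Y$ near each point of
$\Gamma\times\{z=0\}$. The Cauchy-Kowalevski theorem, with $z$ as an additional
independent variable, gives a unique holomorphic germ $g$ at each such point.
By uniqueness these germs fit together. Hence $g$ is holomorphic and invertible
in a neighborhood of $\Gamma\times\{0\}$, and $\tilde W$ is holomorphic there.

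In case (a), equation (\ref{eqGauge}) also shows that, at the pole in question,
\begin{equation}
g\vert_{z=0}=I.
\label{eqCaseA}
\end{equation}

\subsection{Continuation along the characteristics}

The \textit{second step} is to extend $\tilde W$ to all values of $y$. By
(\ref{eqExact}) the matrices $\tilde A,\tilde B$ commute, so the zero curvature
condition is the conservation law
\begin{equation}
\partial_y\tilde W=z^k\,\partial_s\,p(\tilde W,z).
\label{eqHopf}
\end{equation}
Conversely, any solution of (\ref{eqHopf}) defines for $z\not=0$ a compatible
pair $\bigl(z^{-m}p(\tilde W,z),z^{-n}\tilde W\bigr)$.

Let $\Pi(W,z)$ be the differential of the map $W\mapsto p(W,z)$, a linear
operator on matrices. In the coordinates $(Y,s)$ and for small $z$, equation
(\ref{eqHopf}) reads
\begin{equation}
\tilde W_Y=z^kF(s,z,\tilde W,\tilde W_s),\qquad
F=\bigl(1+z^k\eta'(s)\Pi(\tilde W,z)\bigr)^{-1}\Pi(\tilde W,z)\tilde W_s.
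\label{eqSlow}
\end{equation}
The function $F$ does not contain $Y$, because $p$ has constant coefficients.
The factor $z^k$ can thus be absorbed in the independent variable. Let
$V(\theta,s,z)$ solve
\begin{equation}
V_\theta=F(s,z,V,V_s),\qquad V\vert_{\theta=0}=\tilde W\vert_{Y=0}.
\end{equation}
By the Cauchy-Kowalevski theorem, $V$ is holomorphic in a neighborhood of
$\{0\}\times T_P\times\{0\}$. Define
\begin{equation}
W^\sharp(y,s,z)=V\bigl(z^k(y-\eta(s)),\,s,\,z\bigr).
\label{eqSharp}
\end{equation}
At $z=0$ the first argument vanishes for \textit{every} $y$, so $W^\sharp$ is
holomorphic in a neighborhood of $\C\times T_P\times\{0\}$. It solves
(\ref{eqSlow}) with the same data as $\tilde W$. Hence it solves (\ref{eqHopf})
and coincides with $\tilde W$ near $\Gamma\times\{0\}$.

\medskip
\textit{Remark}. For $p=w$, the solutions of (\ref{eqHopf}) are the functions
of $z$ and $s+z^ky$. This is the twistor variable which arises when the KdV and
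nonlinear Schr\"odinger equations are seen as reductions of the self-dual
Yang-Mills equations \cite{MasonSparling}. Formula (\ref{eqSharp}) plays its
role for an arbitrary $p$.

\subsection{Return to the whole spectral curve}

The \textit{third step} is to assemble the poles. Let $\Omega'$ be a connected
open set, relatively compact in $\Omega$ and containing $\bx_0$. Such sets
exhaust $\Omega$ and meromorphic extensions are unique, so it is enough to work
in $\Omega'$.

Since $T_P$ is simply connected, $\Omega'$ lies in a simply connected,
relatively compact subdomain of $\C\times T_P$. For $\varepsilon$ small enough,
$W^\sharp$ is holomorphic on the product of this subdomain by the disc
$D_P=\{\vert z\vert<\varepsilon\}$. The compatible linear system
\begin{equation}
\partial_yG_P=z^{-m}p(W^\sharp,z)\,G_P,\qquad
\partial_sG_P=z^{-n}W^\sharp G_P,\qquad G_P(\bx_0,z)=I,
\label{eqG}
\end{equation}
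then has a solution which is holomorphic and invertible on
$\Omega'\times(D_P\setminus\{P\})$.

Take a small ball $\mathcal{N}\subset\Omega'$ centered at $\bx_0$, and decrease
$\varepsilon$. We may assume that the discs $D_P$ are disjoint and do not
contain $\zeta_*$, and that on $\mathcal{N}\times D_P$ the matrix $g=g_P$ of
the first step is holomorphic and invertible, with $W^\sharp=\tilde W$. Since
$g_P(\bx_0,z)=I$, the matrix $g_P\Psi$ solves (\ref{eqG}), so that
\begin{equation}
G_P=g_P\Psi\quad\hbox{on } \mathcal{N}\times(D_P\setminus\{P\}).
\label{eqMatch}
\end{equation}

For $O\subset\Omega'$ open, let $\mathcal{F}(O)$ be the set of $N\times N$
matrices $Z$, holomorphic on $O\times(\Sigma\setminus\Poles)$, such that each
$ZG_P^{-1}$ extends holomorphically to $O\times D_P$. These are the sections
over $O\times\Sigma$ of a holomorphic vector bundle of rank $N^2$ on
$\Omega'\times\Sigma$, whose transition maps are the right multiplications by
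$G_P^{-1}$. Grauert's theorem \cite{GrauertRemmert} states that the direct
image of a coherent sheaf under a proper holomorphic map is coherent. As
$\Sigma$ is compact, $\mathcal{F}$ is a coherent sheaf on $\Omega'$. Consider
the evaluation morphism
\begin{equation}
e:\ \mathcal{F}\to\mathcal{O}_{\Omega'}^{N\times N},\qquad
Z\mapsto Z(\cdot,\zeta_*).
\end{equation}

Over $\mathcal{N}$, this is an isomorphism. Indeed $\Psi G_P^{-1}=g_P^{-1}$ by
(\ref{eqMatch}), so $\Psi\in\mathcal{F}(\mathcal{N})$. For any local section
$Z$, the matrix $Z\Psi^{-1}$ equals $(ZG_P^{-1})g_P$ near $P$. It is therefore
holomorphic on all of $\Sigma$, hence independent of $\zeta$. Thus
$Z=e(Z)\gamma^{-1}\Psi$, and $e^{-1}(I)=\Phi$.

The kernel and the cokernel of $e$ are coherent, so the union $\Theta$ of their
supports is an analytic subset of $\Omega'$. It does not meet $\mathcal{N}$,
and $\Omega'$ is connected, so $\Theta$ is nowhere dense. The section
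$e^{-1}(I)$ extends $\Phi$ holomorphically to $\Omega'\setminus\Theta$. At a
point of $\Theta$, the stalk of the cokernel is annihilated by some nonzero
holomorphic germ $\tau(x,t)$, by R\"uckert's Nullstellensatz
\cite{GrauertRemmert}. Hence $\tau I=e(Z)$ for a local section $Z$, and
\begin{equation}
\Phi=\frac{Z}{\tau},\qquad \Phi G_P^{-1}=\frac{ZG_P^{-1}}{\tau}.
\label{eqTau}
\end{equation}
This proves that $\Phi(\cdot,\zeta)$ is meromorphic for each
$\zeta\notin\Poles$.

Its determinant equals $1$ at $\bx_0$, so $\hat L=\Phi_x\Phi^{-1}$ and
$\hat M=\Phi_t\Phi^{-1}$ are meromorphic for each such $\zeta$. Near $\bx_0$,
write $\hat L=\sum_j\hat L_j(\bx)f_j(\zeta)$ with finitely many linearly
independent functions $f_j$, and choose points $\zeta_i$ such that
$\det\bigl(f_j(\zeta_i)\bigr)\not=0$. Each $\hat L_j$ is a constant linear
combination of the $\hat L(\cdot,\zeta_i)$, so it is meromorphic. The same
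holds for $\hat M$.

\subsection{Removal of the gauge}

The \textit{last step} is to recover $L,M$.

In case (a), the relations (\ref{eqCaseA}) and (\ref{eqMatch}) give
$\Phi G_P^{-1}\vert_{z=0}=\gamma^{-1}$ near $\bx_0$. By (\ref{eqTau}), $\gamma$
is meromorphic, and so are $\Psi=\gamma\Phi$, $L$ and $M$.

In case (b), consider the constant matrices $C$ such that $\gamma^{-1}C\gamma$
extends meromorphically to $\Omega$. They form an algebra. By (\ref{eqHat}),
this algebra contains every constant coefficient of a polar part of $L$. It
also contains every symmetry matrix, because (\ref{eqSymmetry}) implies
$\Psi(\iota\zeta)=\sigma\Psi(\zeta)\sigma^{-1}$, whence
\begin{equation}
\gamma^{-1}\sigma\gamma=\Phi(\iota\zeta_*)\,\sigma.
\end{equation}
The operator $\mathcal{A}:C\mapsto\gamma^{-1}C\gamma$ is therefore meromorphic,
and so is
$\mathcal{A}_x\mathcal{A}^{-1}=-\mathop{\rm ad}(\gamma^{-1}\gamma_x)$.
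The matrix $\gamma^{-1}\gamma_x=\gamma^{-1}L(\zeta_*)\gamma$ is traceless, and
$\mathop{\rm ad}$ is injective on traceless matrices. Hence
$\gamma^{-1}\gamma_x$ is meromorphic, and so is
$L=\mathcal{A}^{-1}(\hat L+\gamma^{-1}\gamma_x)$. The argument for $M$ is
identical. Theorem \ref{thMain} is proven. \qed

\section{Movable singularities, reductions and hodograph transformations}

Let us call a dispersive Lax pair of a PDE \textit{faithful} if it satisfies
(a) or (b), and if the dependent variables $u$ are rational functions of the
entries of its coefficients. A function $\varphi$ is \textit{noncharacteristic}
at a point if $\D\varphi\wedge\D s_P\not=0$ there for all $P$. For a parabolic
pair this is the usual condition $\varphi_x\not=0$.

\subsection{Noncharacteristic manifolds and noncharacteristic reductions}

\begin{corollary}
\label{corPP}
Let a PDE possess a faithful dispersive Lax pair. Let $\varphi$ be holomorphic
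in a neighborhood $\mathcal{U}$ of a point $\mathbf{a}$, noncharacteristic at
$\mathbf{a}$, with $\varphi(\mathbf{a})=0$. There exist a ball
$\mathcal{B}\subset\mathcal{U}$ centered at $\mathbf{a}$ and a disc $\Delta$
centered at $0$, both independent of the solution, with the following
properties.
\begin{enumerate}
\item
If a germ of solution at a point of $\mathcal{B}\setminus\{\varphi=0\}$ can be
continued as a regular solution along every path of
$\mathcal{U}\setminus\{\varphi=0\}$, then it is singlevalued and meromorphic in
$\mathcal{B}$.
\item
Consider a reduction $u=\alpha(\bx)\,U(\varphi)+\beta(\bx)$, with
$\alpha,\alpha^{-1},\beta$ holomorphic in $\mathcal{U}$. Let $U$ be a germ at
$c\in\Delta$ for which $u$ is a solution, regular along the level curve
$\varphi=c$. Then $U$ extends meromorphically to $\Delta$.
\end{enumerate}
\end{corollary}

\textit{Proof}. Take $\mathbf{a}$ as the origin, and let $s$ be one of the
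$s_P$. For $\rho$ small, each map $(\varphi,s_P)$ is biholomorphic on the
coordinate bidisc $\{\vert\varphi\vert<\rho,\ \vert s\vert<\rho\}$. All the
images contain a common bidisc of some radius $\delta\le\rho$. For
$\vert c\vert<\delta$, the curve $\Gamma_c=\{\varphi=c,\ \vert s\vert<\rho\}$
is thus a transversal, and each $s_P(\Gamma_c)$ contains the disc of radius
$\delta$. Choose $\mathcal{B}$ inside the coordinate bidisc, so small that
$\vert\varphi\vert<\delta$ and all $\vert s_P\vert<\delta$ on it. Then each
point of $\mathcal{B}$ lies on a curve $\Gamma_c$ whose hull contains
$\mathcal{B}$.

In the first situation $c\not=0$, and by the monodromy theorem the solution is
regular in a neighborhood of $\Gamma_c$. Theorem \ref{thMain} applies.

For the second one, choose $\Delta$ and a holomorphic map
$j:\Delta\to\mathcal{B}$ with $\varphi\circ j=\mathrm{id}$. By Theorem
\ref{thMain}, the germ of $u$ at $j(c)$ is meromorphic in $\mathcal{B}$. Its
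polar set does not contain $j(\Delta)$, so $(\alpha^{-1}(u-\beta))\circ j$ is
the required extension. \qed

\medskip
The first statement is the second requirement in the definition of the PP. The
second statement shows that, at any value of the reduced variable attained at a
point where the reduction is holomorphic and noncharacteristic, the general
solution of the reduced ODE has at worst a pole. This is the conjecture of
Ablowitz, Ramani and Segur for the present class of PDEs.

\subsection{The origin of hodograph transformations}

Under a mild assumption, the only real constraint in Definition
\ref{defDispersion} is that the coefficients of $p$ be constant.

\begin{proposition}
Let $z^mA$ and $W=z^nB$ be holomorphic at $z=0$, with $m<n$, and let the
minimal polynomial of $W(\bx_0,0)$ have degree $N$. Then (\ref{eqDispersion})
holds near $\bx_0$ for a polynomial $p$ whose scalar coefficients are
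holomorphic functions of $\bx$.
\end{proposition}

\textit{Proof}. At $(\bx_0,0)$ the matrices $I,W,\dots,W^{N-1}$ form a basis of
the commutant of $W$. Fix a complementary subspace $\mathcal{C}$. Near this
point one has $A=\sum_{j<N}c_jW^j+C$, with $C\in\mathcal{C}$ and $z^mc_j$
holomorphic. The zero curvature condition shows that
$[C,W]=[A,W]=W_y-z^nA_s$ is holomorphic. The restriction of
$\mathop{\rm ad}W$ to $\mathcal{C}$ is injective, so it has a holomorphic left
inverse, and $C$ is holomorphic. The polar parts of the $c_j$ define $p$. \qed

\medskip
For the most common type of Lax pair, a single coefficient occurs, and a
hodograph transformation makes it constant. No dispersion relation needs to be
assumed in the next statement.

\begin{corollary}
\label{corHodograph}
Let $L=\lambda L_1+L_0$ and $M=\sum_{j=0}^n\lambda^jM_j$, $n\ge2$, be any
traceless $2\times2$ Lax pair, regular at $\bx_0$, with $L_1$ and $M_n$ nonzero
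there. Then $L_1=cM_n$ for a holomorphic scalar $c\not=0$. If $X_x=c$, the pair
is parabolic in the variables $(X,t)$. Its gauge transform (\ref{eqHat}) is
therefore meromorphic for all $X\in\C$ and $t$ near $t_0$.
\end{corollary}

\textit{Proof}. The term $\lambda^{n+1}$ of (\ref{eqLax}) gives $[L_1,M_n]=0$,
so these two traceless matrices are proportional. Next,
\begin{equation}
L\,\D x+M\,\D t=c^{-1}L\,\D X+(M-c^{-1}X_tL)\,\D t.
\end{equation}
Since $n\ge2$, both new components have the leading coefficient $M_n$. This is
(\ref{eqProportional}) with $z=1/\lambda$ and $\kappa=1$. \qed

\medskip
The change of variable cannot be omitted. The Harry Dym equation
$u_t=u^3u_{xxx}$ has the pair $\psi_{xx}=\lambda u^{-2}\psi$,
$\psi_t=\lambda(4u\psi_x-2u_x\psi)$. Written for $(\psi,\psi_x)$, it is of the
above type with $c=1/(4u)$. Take $\zeta_*$ at $\lambda=0$, so that $\gamma$ is
upper triangular and unipotent. The lower left entry of $\hat L$ is
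$\lambda/u^2$ in the variables $(x,t)$, and it is branched for the solution
$u=(x+4t/9)^{2/3}$. In the variables $(X,t)$ this entry is $4\lambda/u$, so
every regular solution is meromorphic in $X$.

\section{Application to integrable equations}
\label{sectionExamples}

\subsection{Equations with a rational spectral parameter}
\label{sectionRational}

We first check that Theorem \ref{thMain} contains the known cases. With
$z=1/\lambda$, the pairs of \cite{Domrin2010} have the standard dressed form
\begin{equation}
L=z^{-1}KaK^{-1}+K_xK^{-1},\qquad
M=\left(z^{-n}K\,b(z)\,K^{-1}\right)_+,\qquad n\ge2.
\end{equation}
Here $K=I+O(z)$ is a formal series, $a$ and the polynomial $b(z)$ are diagonal
and independent of $\bx$, $b(0)$ has a simple spectrum, and $(\ )_+$ is the
polynomial part in $\lambda$. Interpolation gives $p$ such that
$p(b(z),z)=a+O(z^2)$. Then $p(W,z)=KaK^{-1}+O(z^2)$, and
$R=K_xK^{-1}+O(z)=O(z)$. The pair is parabolic and satisfies (a), which gives
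Domrin's extension theorem. The simple spectrum only served to find $p$, so the
argument also applies to matrix equations with $a=b$.

A pair with two characteristic variables is that of the periodic Toda field
equations,
\begin{equation}
L=\lambda\Lambda+E_x,\qquad M=\lambda^{-1}e^{E}\Lambda^{-1}e^{-E},\qquad
E_{xt}=[e^{E}\Lambda^{-1}e^{-E},\Lambda],
\end{equation}
with $E=\diag(u_1,\dots,u_N)$ traceless and $\Lambda$ the cyclic permutation
matrix. They include the sine-Gordon and Tzitz\'eica equations. The dispersion
relation holds with $p=0$ at both poles, with $s=t$ at $\lambda=0$ and $s=x$ at
$\lambda=\infty$. The diagonal matrix of the successive $N$th roots of unity is
a symmetry matrix, and together with $\Lambda$ it generates all matrices. By
case (b), the functions $e^{u_j-u_{j+1}}$ are meromorphic in the hull, in
agreement with \cite{Krichever1980}.

\subsection{The Krichever-Novikov equation}
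\label{sectionKN}

With the Schwarzian $\{u;x\}$, equation (\ref{eqKN}) reads
\begin{equation}
u_t=u_x\mathcal{K}(u),\qquad
\mathcal{K}(u)=\{u;x\}+\frac32\,\frac{r(u)}{u_x^2}.
\end{equation}
Assume in this section that $r$, as a binary quartic, has four distinct roots.
Near a given point, a homography of $u$ which keeps $u$ finite brings $r$ to
the form
\begin{equation}
r(u)=4u^3-g_2u-g_3=4(u-e_1)(u-e_2)(u-e_3).
\end{equation}
Let $\Sigma$ be the curve $\mu^2=r(\lambda)$, with $\lambda=\wp(\zeta)$ and
$\mu=\wp'(\zeta)$. Adler \cite{Adler} proved that
\begin{equation}
u_xv_x=h(u,v),\qquad
\mu h=\Bigl(uv+\lambda(u+v)+\frac{g_2}{4}\Bigr)^2
-(u+v+\lambda)(4\lambda uv-g_3),
\label{eqAdler}
\end{equation}
is an auto-B\"acklund transformation: if $u$ solves (\ref{eqKN}), then
(\ref{eqAdler}) is compatible with $v_t=v_x\mathcal{K}(v)$. The polynomial $h$
is quadratic in each variable, with
\begin{equation}
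h_v^2-2hh_{vv}=r(u),\qquad h_u^2-2hh_{uu}=r(v).
\label{eqDiscriminant}
\end{equation}

\textit{The Lax pair}. The logarithmic derivative of $u_xv_x=h$ shows that
\begin{equation}
\rho=\frac{u_{xx}-h_v}{u_x}=\frac{h_u-v_{xx}}{v_x}.
\end{equation}
Differentiating once more and using (\ref{eqDiscriminant}), one finds
\begin{eqnarray}
\mathcal{K}(u)&=&\phantom{-}\rho_x+h_{uv}-\frac{\rho^2}{2}
-\frac{2\rho h_v}{u_x}-\frac{2hh_{vv}}{u_x^2},\\
\mathcal{K}(v)&=&-\rho_x+h_{uv}-\frac{\rho^2}{2}
+\frac{2\rho h_u}{v_x}-\frac{2hh_{uu}}{v_x^2}.
\end{eqnarray}
The sum of these relations does not contain $\rho_x$, and it puts the
transformation in the form
\begin{eqnarray}
v_x&=&\frac{h}{u_x},
\label{eqRiccatix}\\
v_t&=&\frac{2(hh_{uv}-h_uh_v)}{u_x}+\frac{2u_{xx}}{u_x}h_u-2u_xh_{uu}
-\left(\frac{u_{xxx}}{u_x}-\frac{u_{xx}^2-r(u)}{2u_x^2}\right)\frac{h}{u_x}.
\label{eqRiccatit}
\end{eqnarray}
The Wronskian $hh_{uv}-h_uh_v$ has degree at most two in $v$, so both are
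Riccati equations. We define $L$ and $M$ from their right hand sides by the
rule
\begin{equation}
q_2v^2+q_1v+q_0\ \mapsto\
\begin{pmatrix} q_1/2 & q_0\\ -q_2 & -q_1/2\end{pmatrix},
\qquad v=\psi_1/\psi_2.
\end{equation}
This pair is regular where $u$ is holomorphic and $u_x\not=0$. The lower left
entry of $L$ is $-(u-\lambda)^2/(\mu u_x)$, so $u$ is a rational function of
the coefficients.

\textit{The dispersion relation}. The poles of $h$ on $\Sigma$ are simple, and
they lie at $\lambda=\infty,e_1,e_2,e_3$. At each of them $h=\ell^2/z+O(1)$,
where $\ell$ is, up to a nonzero constant factor,
\begin{equation}
u-v\quad\hbox{at }\infty,\qquad
(u-e_1)(v-e_1)-(e_1-e_2)(e_1-e_3)\quad\hbox{at } e_1,
\end{equation}
and similarly at $e_2,e_3$. In each case
$\delta=\ell\ell_{uv}-\ell_u\ell_v$ is a nonzero constant, and
\begin{equation}
hh_{uv}-h_uh_v=2\delta\,\ell^2z^{-2}+O(z^{-1}).
\end{equation}
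The other terms of (\ref{eqRiccatit}) have at most simple poles. Hence
$z^2M=4\delta\,zL+O(z)$, and the pair is parabolic by (\ref{eqProportional}).
Its leading coefficients are nilpotent and depend on $u$.

\textit{The symmetry matrices}. Let $\omega_j$ be the half-periods, and
$\sigma_j$ the homographies defined by
$\wp(\zeta+\omega_j)=\sigma_j(\wp(\zeta))$. With $u=\wp(a)$, the addition
theorem gives
\begin{eqnarray}
& & \mu h=(u-\lambda)^2\bigl(v-\wp(a+\zeta)\bigr)\bigl(v-\wp(a-\zeta)\bigr),\\
& & \wp(a+\zeta)-\wp(a-\zeta)=-\mu\,\wp'(a)/(u-\lambda)^2.
\end{eqnarray}
For generic $a,\zeta$, the quadratic vector field $h\,\partial_v$ is thus
characterized by its two zeros $\wp(a\pm\zeta)$ and by the values
$h_v=\mp\wp'(a)$ at these zeros. The shift $\zeta\mapsto\zeta+\omega_j$ moves
the zeros by $\sigma_j$ and does not change these values, so it acts on
(\ref{eqRiccatix}) as $v\mapsto\sigma_j(v)$. It acts in the same way on
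(\ref{eqRiccatit}), because $r(\sigma_j(v))=\sigma_j'(v)^2r(v)$ implies
$\mathcal{K}(\sigma_j(v))=\mathcal{K}(v)$.

The $\sigma_j$ are the three involutions of a Klein group of homographies. Up
to conjugation and scalar factors, their matrices are the Pauli matrices, which
generate all $2\times2$ matrices. Case (b) of Theorem \ref{thMain} applies.

For $x_0\in\Delta$ and each $t_0\in T$, the solution therefore extends from
$(x_0,t_0)$ to the product of $\C$ by a disc around $t_0$. These extensions
agree near $x=x_0$, so they define a meromorphic function on $\C\times T$.

\subsection{The Landau-Lifshitz equation and its vector analogue}
\label{sectionLL}

Assume in this section that the entries $J_j$ of $J$ are distinct. Let $\Sigma$
be the compact Riemann surface of
\begin{equation}
w_1^2+J_1=\dots=w_d^2+J_d=\lambda,
\end{equation}
whose genus is $1+(d-3)2^{d-2}$. Let $\Poles$ be the set of its points at
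infinity. At each of them $z=1/w_1$ is a local parameter, and
$w_j=\epsilon_j/z+O(z)$ with $\epsilon_j=\pm1$.

For (\ref{eqLL}) one has $d=3$. With $\sigma_j$ now the Pauli matrices, the
pair of Sklyanin \cite{Sklyanin} is
\begin{equation}
L=\sum_j w_jS_j\frac{\sigma_j}{2i},\qquad
M=\sum_j\left(w_j(S\times S_x)_j-\frac{w_1w_2w_3}{w_j}S_j\right)
\frac{\sigma_j}{2i}.
\end{equation}
Indeed, using $S\times(S\times S_x)=-S_x$, one gets
\begin{equation}
L_t-M_x+[L,M]=\sum_j w_j\,(S_t-S\times S_{xx}-S\times JS)_j\frac{\sigma_j}{2i}.
\end{equation}
At each pole $z^2M=-\epsilon_1\epsilon_2\epsilon_3\,zL+O(z)$, so the pair is
parabolic. Conjugation by $\sigma_j$ amounts to changing the signs of the two
$w_l$ with $l\not=j$. Case (b) applies, and $S$ is meromorphic in $\C\times T$.

For (\ref{eqGS}) we write the pair of \cite{GS2000} in a spinor representation.
Let $\sigma_1,\dots,\sigma_d$ be an irreducible set of matrices with
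$\sigma_j\sigma_l+\sigma_l\sigma_j=2\delta_{jl}I$, and put
\begin{equation}
L=\frac12\sum_j w_jS_j\sigma_j,\qquad
M=L_{xx}+[L,L_x]+\Bigl(\lambda+\frac12S\cdot JS+\frac32S_x\cdot S_x\Bigr)L.
\end{equation}
The identity
\begin{equation}
[L,[L,L_x]]=(\lambda-S\cdot JS)L_x+\frac12(S\cdot JS)_xL
\end{equation}
reduces the zero curvature condition to (\ref{eqGS}). At each pole
$z^3M=zL+O(z)$, so the pair is parabolic. Conjugation by $\sigma_j$ again
amounts to changing the signs of all $w_l$ with $l\not=j$. The $\sigma_j$ are
traceless and, by irreducibility, they generate all matrices. Case (b) applies
once more.

\subsection{Degenerate values of the parameters}

The cases of a multiple root of $r$, or of equal $J_j$, follow by deformation.
We use two classical theorems \cite{Siu}.
\begin{description}
\item{--} (Rothstein) Let $f(x,\omega)$ be holomorphic in the product of a disc
by a domain $O\subset\C^q$. If each $f(\cdot,\omega)$ extends meromorphically
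to $\C$, then $f$ extends meromorphically to $\C\times O$.
\item{--} (Levi) Let $O_0$ be a nonempty open subset of a domain $O$, and $D$ a
disc centered at $0$. A function meromorphic in
$(O\times(D\setminus\{0\}))\cup(O_0\times D)$ extends meromorphically to
$O\times D$.
\end{description}

Replace $r$ by $r+\varepsilon(u^4-1)$, or $J$ by
$J+\varepsilon\diag(1,\dots,d)$. The relevant discriminant is a nonzero
polynomial in $\varepsilon$, so the equation is nondegenerate for all small
$\varepsilon\not=0$. Each of the three equations can be solved for its highest
$x$ derivative (in local coordinates on $S\cdot S=1$ for the last two), and it
is then of Cauchy-Kowalevski type in $x$. Keeping the Cauchy data of the given
solution on $x=x_0$, we obtain a family of solutions, holomorphic in
$(x,t,\varepsilon)$ in a polydisc $\Delta'\times T'\times D$ centered at
$(x_0,t_0,0)$. For (\ref{eqKN}) we take it so small that $u_x\not=0$.

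By sections \ref{sectionKN} and \ref{sectionLL}, this family is meromorphic in
$x\in\C$ for each $t\in T'$ and each $\varepsilon\not=0$. Rothstein's theorem
extends it to $\C\times T'\times(D\setminus\{0\})$, and Levi's theorem to
$\C\times T'\times D$. The hyperplane $\varepsilon=0$ is not contained in the
polar set, so the restriction to it is meromorphic in $\C\times T'$. Since
$t_0\in T$ is arbitrary, Theorem \ref{thElliptic} is proven. \qed

\subsection{The third order equations of the symmetry approach}

The equations
\begin{equation}
u_t=u_{xxx}+F(x,u,u_x,u_{xx})
\label{eqThird}
\end{equation}
which satisfy the integrability conditions of the symmetry approach were
classified by Svinolupov and Sokolov. Up to point transformations they form a
list of fourteen equations \cite[Theorem 1]{MeshkovSokolov}. Each of them is
either point equivalent to (\ref{eqKN}), or linked by differential
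substitutions to KdV or to a linear equation
$u_t=u_{xxx}+\alpha(x)u_x+\beta(x)u$ \cite{SSY,MeshkovSokolov}. We count
differential substitutions among B\"acklund transformations, as is usual for
the Miura transformation.

\begin{corollary}
Every equation (\ref{eqThird}) integrable in the sense of the symmetry approach
is equivalent, under point and B\"acklund transformations, to a PDE with the
Painlev\'e property in the sense of \cite{CM2002}.
\end{corollary}

\textit{Proof}. The linear equation has no movable singularity on a
noncharacteristic manifold, by Zerner's theorem \cite{Zerner}. KdV has its
classical auto-B\"acklund transformation, and its local solutions are
meromorphic in $x$ (\cite{Domrin2010}, or section \ref{sectionRational}). The
local solutions of (\ref{eqKN}) are meromorphic in $x$ by Theorem
\ref{thElliptic}. When $r$ has distinct roots, (\ref{eqAdler}) is an
auto-B\"acklund transformation with the parameter $\zeta$. Otherwise
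(\ref{eqKN}) is itself linked to KdV by a differential substitution \cite{SSY}.
\qed

\section{Conclusion}

For a PDE with a faithful dispersive Lax pair, the absence of movable critical
singularities is thus proven, for the equation and for its noncharacteristic
reductions. The hypothesis is checked by a finite computation at the poles.

Several situations remain outside Theorem \ref{thMain}: poles at which both
components have the same order and no dispersion relation with $m<n$ holds, as
in the usual pair of the three-wave system, poles which move with $(x,t)$, and
equations in more than two independent variables. The second question of
section \ref{sectionKnown} is settled here for the class (\ref{eqThird}). We
have not gone through the other lists of \cite{MSS1991}, for which Theorem
\ref{thElliptic} and Corollary \ref{corHodograph} give only a partial answer.

\end{document}
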